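\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem*{main}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{DL}{Decoupling Lemma}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Crit}{Crit}

\begin{document}

\title[Sample path large deviations]{Sample path large deviations in one-dimensional dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider topologically exact $C^1$ interval maps with non-flat critical points, and the large deviations of the whole history of their empirical means. For every such map, each path has the expected exponential rate outside a set of times of arbitrarily small logarithmic density. We characterize the maps that satisfy the full sample path Large Deviation Principle. It holds whenever the critical orbits have limiting distributions, and it fails for some Misiurewicz quadratic maps. For some of these, even the level-2 principle fails with respect to the absolutely continuous invariant measure. This answers a question of Chung, Rivera-Letelier and Takahasi.
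\end{abstract}

\maketitle

\section{Introduction}
The empirical mean of an orbit segment records how much time the orbit spends in each region, and forgets when. So the \emph{Large Deviation Principle} (LDP) for empirical means does not determine, for example, the probability that an orbit is typical during the first half of the time and stays near a repelling fixed point during the second half. Such events are the subject of the \emph{sample path} LDP. It goes back to Mogul'ski\u{\i} \cite{Mog} for independent variables; see Dembo \& Zajic \cite{DZaj} for dependent ones. In dynamics it is the form of the LDP needed in the theory of averaging, which Kifer \cite{Kif} developed under uniform hyperbolicity.

For interval maps with critical points, Chung, Rivera-Letelier \& Takahasi \cite{CRT} proved the LDP for empirical means assuming only topological exactness, non-flatness and a H\"older continuous derivative. Chung \& Takahasi \cite{CTflat} treated certain flat critical points. Takahasi \& Tsujii \cite{TT} treated all $S$-unimodal maps with non-flat critical point, and found a non-transitive bimodal counterexample. We know of no sample path version of these results.

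In this paper we determine how far the theorem of \cite{CRT} extends to sample paths. There is a new obstruction. Following a critical orbit is comparatively cheap, and a critical orbit can pass through several statistical regimes in a prescribed order. We prove that this is the only obstruction, and that for a given path it acts only at rare times.

\subsection{Statement of results}
Put $X=[0,1]$ and let $|\cdot|$ denote the Lebesgue measure. A critical point $c$ of a $C^1$ map $f\colon X\to X$ is \emph{non-flat} if, for some $\ell_c>1$, the ratio $|Df(x)|/|x-c|^{\ell_c-1}$ is bounded away from $0$ and $\infty$ near $c$. This is implied by the definition in \cite{CRT}. The map is \emph{topologically exact} if every non-degenerate interval is mapped onto $X$ by some iterate.

A sequence of Borel maps $\zeta_n$ from $X$ to a compact metric space satisfies the LDP with a lower semi-continuous \emph{rate function} $J$ if
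\begin{align*}
\liminf_{n\to\infty}\tfrac1n\log|\{\zeta_n\in\mathcal G\}|&\ge-\inf_{\mathcal G}J\quad\text{for every open set }\mathcal G,\\
\limsup_{n\to\infty}\tfrac1n\log|\{\zeta_n\in\mathcal K\}|&\le-\inf_{\mathcal K}J\quad\text{for every closed set }\mathcal K.
\end{align*}
We also speak of the LDP \emph{along} an infinite set $\cN$ of positive integers, and \emph{with respect to} a measure other than the Lebesgue measure.

Let $\cM$ be the space of Borel probability measures on $X$, with the Kantorovich distance $\|\nu-\nu'\|$, which induces the weak* topology. Let $\cM(f)$ be the subset of invariant measures. For $\nu\in\cM(f)$ let $h(\nu)$ be the entropy and $\chi(\nu)=\int\log|Df|\,d\nu$. The rate function found in \cite{CRT} for the empirical means $\delta_x^n=\frac1n\sum_{j<n}\delta_{f^j(x)}$ is the largest lower semi-continuous function $I$ on $\cM$ such that $I\le\chi-h$ on $\cM(f)$.

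A \emph{path} is a measurable map $\gamma\colon t\in[0,1]\mapsto\gamma_t\in\cM$, defined up to a null set. We give the set $\Gamma$ of paths the distance $\sup_t\|\int_0^t(\gamma_s-\gamma'_s)\,ds\|$. It is compact, being homeomorphic to the space of measures on $[0,1]\times X$ whose first marginal is the Lebesgue measure. The \emph{empirical path} $\gamma_x^n$ is $t\mapsto\delta_{f^{[nt]}(x)}$, and its mean over $[0,1]$ is $\delta_x^n$. Put
\[
\cI(\gamma)=\int_0^1I(\gamma_t)\,dt .
\]
The \emph{upper logarithmic density} of a set $\cN$ of positive integers is the upper limit of $\frac1{\log N}\sum_{n\in\cN,\,n\le N}\frac1n$.

\begin{main}
Let $f\colon X\to X$ be a topologically exact $C^1$ map with only non-flat critical points. Then the empirical means satisfy the LDP with rate function $I$, and the empirical paths have the following properties.
\begin{enumerate}
\item[(a)] For every open subset $\mathcal G$ of $\Gamma$,
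\[
\liminf_{n\to\infty}\tfrac1n\log|\{x\colon\gamma_x^n\in\mathcal G\}|\ge-\inf_{\mathcal G}\cI .
\]
\item[(b)] Let $\cI(\gamma)<\infty$ and $\eps>0$. For every sufficiently small open neighborhood $\cU$ of $\gamma$, the inequality
\[
\Bigl|\tfrac1n\log|\{x\colon\gamma_x^n\in\cU\}|+\cI(\gamma)\Bigr|\le\eps
\]
holds for all $n$ outside a set of upper logarithmic density at most $\eps$.
\item[(c)] The following are equivalent:
\begin{enumerate}
\item[(i)] the empirical paths satisfy the LDP with some rate function;
\item[(ii)] they satisfy the LDP with rate function $\cI$;
\item[(iii)] whenever $n_i\to\infty$, $f^{n_i}(z_i)=z_i$ and $\gamma_{z_i}^{n_i}\to\gamma$, we have
\[
\liminf_{i\to\infty}\tfrac1{n_i}\log|Df^{n_i}(z_i)|\ge\cI(\gamma).
\]
\end{enumerate}
\item[(d)] The conditions in {\rm(c)} hold if every critical point $c$ satisfies
\begin{equation}\label{slow}
\lim_{n\to\infty}\|\delta_c^{[\lambda n]}-\delta_c^n\|=0\quad\text{for every }\lambda>0.
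\end{equation}
\end{enumerate}
\end{main}

If $\cI(\gamma)=\infty$, then $\gamma$ is not a limit of empirical paths, so the sets in (b) are empty for large $n$.

No hyperbolicity and no control of the critical recurrence are assumed. Condition \eqref{slow} holds whenever $\delta_c^n$ converges. Avila \& Moreira \cite{AM} proved that, for almost every quadratic map without an attracting cycle, $\delta_c^n$ converges to the absolutely continuous invariant probability measure (\emph{acip}). Thus \emph{the full sample path LDP holds for almost every quadratic map that is topologically exact on its core $[f^2(c),f(c)]$}. It also holds for the maps without physical measure discussed in \cite[Appendix]{CRT}: there $I$ vanishes on $\cM(f)$, so (iii) is automatic.

\subsection{Further results and comments}
Throughout the rest of the paper $f$ is as in the Main Theorem. Theorem~\ref{exact} gives the exact upper rate of every path along every sequence of times. Under a mild recurrence condition, this rate can be read off the critical orbits.

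Let $[x,c]$ be the interval with endpoints $x$ and $c$, and define the \emph{binding period}
\[
p(x)=\sup\{m\ge0\colon f^m([x,c])\ne X\text{ for some critical point }c\}.
\]
Call $f$ \emph{slowly recurrent} if $\max_{1\le j\le n}p(f^j(c))=o(n)$ for each critical point $c$. This holds if the orbits of the critical values stay away from the critical set. It also holds if they approach it sub-exponentially and each $|Df^n(f(c))|$ grows exponentially; the latter is the Collet--Eckmann condition.

\begin{thmA}
Let $f$ be slowly recurrent. Every infinite set of positive integers has an infinite subset $\cN$ along which the limits
\[
\xi^c=\lim\gamma_c^n\quad\text{and}\quad K^c(t)=\lim\frac1{\ell_cn}\log|Df^{[nt]}(f(c))|
\]
exist for all critical points $c$ and all $t\in[0,1]$. Along any such $\cN$, the empirical paths satisfy the LDP with rate function
\[
\gamma\mapsto\inf\Bigl\{\int_{[0,1]\setminus\bigcup_i[a_i,b_i]}I(\gamma_t)\,dt+\sum_iK^{c_i}(b_i-a_i)\Bigr\}.
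\]
The infimum is over finite, possibly empty, families of intervals $[a_i,b_i]\subset[0,1]$ with disjoint interiors and critical points $c_i$, such that $\gamma_{a_i+t}=\xi^{c_i}_t$ for almost every $t\in[0,b_i-a_i]$.

The conditions in {\rm(c)} hold if and only if
\[
\liminf_{i\to\infty}\frac1{\ell_cn_i}\log|Df^{n_i}(f(c))|\ge\cI(\gamma)
\]
whenever $c$ is critical, $n_i\to\infty$ and $\gamma_c^{n_i}\to\gamma$.
\end{thmA}

Sample path estimates also control the stationary process. Say that an acip $\mu$ has an \emph{exponential tower} if $\mu=\sum_{j\ge0}f^j_*(\mu_0|_{\{R>j\}})$, where $\mu_0$ is a measure on an interval with density bounded away from $0$ and $\infty$, and $R\ge1$ is a function on this interval such that $|\{R>j\}|$ decays exponentially. Topologically exact Collet--Eckmann quadratic maps have such an acip \cite[Sect.~4]{BLS}.

\begin{thmB}
Let $\mu$ be an acip with an exponential tower. The empirical paths satisfy the LDP with rate function $\cI$ with respect to $\mu$ if and only if the conditions in {\rm(c)} hold.
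\end{thmB}

The next result shows that these conditions can fail. It also shows that in (b) one cannot use the natural density, and that there need not be a sequence of times that works for all paths at once.

\begin{thmC}
Arbitrarily close to $4x(1-x)$ there are Collet--Eckmann quadratic maps $f_1$ and $f_2$, with non-recurrent critical point and topologically exact on their cores, having the following properties on these cores.
\begin{enumerate}
\item For $f_1$ there are a path $\gamma$ with $\cI(\gamma)<\infty$ and a set $\cN$ of upper natural density at least $\frac12$ such that, for every open $\cU\ni\gamma$,
\[
\liminf_{n\in\cN}\tfrac1n\log|\{x\colon\gamma_x^n\in\cU\}|\ge-\cI(\gamma)+\tfrac1{40}.
\]
\item With respect to the acip of $f_1$, the empirical means satisfy no LDP.
\item For $f_2$, the LDP with rate function $\cI$ holds along no infinite set.
\end{enumerate}
\end{thmC}

Part (2) answers negatively the question in \cite[Sect.~1.2]{CRT} of whether the LDP with respect to the acip, stated in \cite{CT12}, holds for all Collet--Eckmann quadratic maps. In fact $f_1$ can be chosen to satisfy the hypotheses of \cite{CT12}; see Remark~\ref{conflict}. So the theorem stated there needs one more assumption on the critical orbit, and \eqref{slow} suffices by Theorem~B. The theorem of \cite{CRT} for the Lebesgue measure is not affected.

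\subsection{Outline of the paper}
The lower bound is proved in Sect.~\ref{s:lower} by gluing orbit segments. The derivative estimate behind it, Lemma~\ref{short}(b), is a version of \cite[Proposition~3.1]{CRT}. Together with the subadditivity method of Ruelle and Lanford \cite{Lan}, it also gives the LDP for empirical means without H\"older continuity.

In Sect.~\ref{s:dec} we prove the opposite inequality: the past and the future of an orbit are almost independent, except at times when the orbit is bound to a critical orbit for a long time to come. Binding periods originate in \cite{BC}. Splittings of orbits into good times and long blocks of small entropy have been used to study Lyapunov exponents in \cite{BCS,DLi}.

Sect.~\ref{s:upper} contains the upper bound. If it fails at $\gamma$, then a non-constant piece of $\gamma$ is a copy of the beginning of a rescaled critical orbit. The key point for (b) is that a non-constant piece cannot be copied in this way at a typical scale. Theorem~C is proved in the Appendix.

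\subsection{Notation}
We write $x_j=f^j(x)$, $S_n\varphi=\sum_{j<n}\varphi\circ f^j$ and $\Lambda=\max|Df|>1$. The closed ball in $X$ is $B(x,r)$, and $d(x)$ is the distance from $x$ to the critical set $\Crit(f)$. This set is finite and, by exactness, contains an interior point of $X$. Exactness also gives $|Df^n(z)|\ge1$ whenever $f^n(z)=z$; in particular no critical point is periodic.

The terms $o(n)$ may depend on $f$ and on constants and test functions fixed beforehand, but not on points or intervals. A path is called constant if it is so almost everywhere.

By \cite[Theorems~4.1.11 and~4.1.18]{DZ}, the LDP on a compact metric space holds with rate function $J$ if and only if, at each point $\zeta$,
\[
\inf_{\cU\ni\zeta}\liminf_n\tfrac1n\log|\{\zeta_n\in\cU\}|=\inf_{\cU\ni\zeta}\limsup_n\tfrac1n\log|\{\zeta_n\in\cU\}|=-J(\zeta),
\]
where $\cU$ ranges over open sets. We use this without further mention.

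\section{The lower bound for paths}\label{s:lower}
Let $\gamma\in\Gamma$, let $\cN$ be infinite, and let $J\subset[0,1]$ be a non-degenerate interval. Denote by $\gamma^J\in\Gamma$ the restriction of $\gamma$ to $J$, rescaled to $[0,1]$. For $x\in X$ put
\[
r_n(x)=\min\{r\colon f^n(B(x,r))=X\},\qquad B_n(x)=B(x,r_n(x)).
\]
Then $\frac12\Lambda^{-n}\le r_n(x)\le|B_n(x)|\le2r_n(x)$.

A \emph{tracing of $\gamma$ on $J$ with cost $\kappa$}, along $\cN$, consists of points $y^{(n)}$ and integers $m_n\le n$ such that, as $n\to\infty$ in $\cN$,
\[
m_n/n\to|J|,\qquad\gamma_{y^{(n)}}^{m_n}\to\gamma^J,\qquad-\tfrac1n\log r_{m_n}(y^{(n)})\to\kappa .
\]
A \emph{scheme} for $\gamma$ along $\cN$ is a finite, possibly empty, family of tracings on intervals $J_i$ with disjoint interiors. If their costs are $\kappa_i$, the \emph{cost} of the scheme is
\[
\int_FI(\gamma_t)\,dt+\sum_i\kappa_i,\qquad\text{where }F=[0,1]\setminus\bigcup_iJ_i .
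\]

\begin{prop}\label{lower}
If $\gamma$ has a scheme of cost $R$ along $\cN$, then for every open $\cU\ni\gamma$,
\[
\liminf_{n\in\cN}\tfrac1n\log|\{x\colon\gamma_x^n\in\cU\}|\ge-R.
\]
\end{prop}

The empty scheme gives part (a) of the Main Theorem. The proof is given in Sect.~\ref{ss:lower}.

\subsection{Short intervals}\label{ss:short}
Let $\theta_m$ be the supremum of the lengths of the intervals $U$ with $f^m(U)\neq X$. By exactness, $\theta_m$ decreases to $0$. Call an interval $U$ \emph{$n$-short} if $|f^i(U)|\le10\,\theta_{n-i}$ for $0\le i<n$.

If $f^n(U)\ne X$, these inequalities hold with $1$ in place of $10$. By continuity the same is true of $B_n(x)$. Starting from $0$, cut off successively the shortest interval that $f^n$ maps onto $X$, and attach the remainder to the last one. This gives a partition $\cW_n$ of $X$ into closed intervals that are mapped onto $X$ by $f^n$ and satisfy the inequalities with $2$ in place of $10$. A connected union of at most five intervals of these three kinds is $n$-short.

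There is $A\ge1$ such that, for all non-degenerate intervals $V$ and all $x$,
\begin{equation}\label{local}
\max_V|Df|\le A\frac{|f(V)|}{|V|},\qquad\max_{B(x,d(x))}|Df|\le A|Df(x)|.
\end{equation}
By compactness it suffices to check this near a critical point $c$, where the second inequality is immediate from non-flatness. For the first, let $\rho$ be the largest distance from $c$ to a point of $V$. One of the two outer quarters of $V$ is at distance at least $\rho/2$ from $c$, and on it $|Df|$ is comparable to $\max_V|Df|$.

The constant $A$ is rarely needed along an orbit. Indeed, let $\eps>0$. Since no critical point is periodic, there is $\beta>0$ such that every orbit segment of length $n$ has at most $\eps n+\#\Crit(f)$ points in $\{d\le\beta\}$. There is then $\eta\in(0,\beta)$ such that $|Df|$ varies by a factor of at most $e^\eps$ on $B(z,\eta)$ whenever $d(z)>\beta$.

\begin{lemma}\label{short}
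Let $U$ be a non-degenerate $n$-short interval and $x\in U$.
\begin{enumerate}
\item[(a)] For each continuous $\varphi$, the oscillations of $\varphi$ on $f^i(U)$, $i<n$, add up to $o(n)$. The paths $\gamma_y^n$, $y\in U$, are within $o(1)$ of each other.
\item[(b)] $\max_U|Df^n|\le e^{o(n)}|f^n(U)|/|U|$.
\item[(c)] $U$ is a union of $e^{o(n)}$ intervals on each of which $f^n$ is injective.
\item[(d)] If $j\le n$ and $|f^i(U)|\le d(x_i)$ for all $i<j$, then
\[
|f^j(U)|\le e^{o(n)}|Df^j(x)|\,|U|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $\theta_m\to0$. Take $\eps,\beta,\eta$ as above. For all but $\eps n+O(1)$ indices $i<n$ we have $d(x_i)>\beta$ and $|f^i(U)|\le\eta$. For these indices, $f^i(U)$ contains no critical point and $|Df|$ varies on it by a factor of at most $e^\eps$. For the other indices use \eqref{local}. Multiplying over $i$ gives (b) and (d) with the factor $e^{\eps n}A^{\eps n+O(1)}$. Likewise, at most $(\#\Crit(f)+1)^{\eps n+O(1)}$ intervals are needed in (c). Since $\eps$ is arbitrary, the lemma follows.
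\end{proof}

If an $n$-short interval $U$ contains $B_n(x)$, then (b) gives
\[
1\le2r_n(x)\max_U|Df^n|\le e^{o(n)}r_n(x)/|U|.
\]
Hence $|U|\le e^{o(n)}r_n(x)$. Applying this to $W\cup B_n(x)$ and to $B_n(x)\cup[x,y]\cup B_n(y)$, we obtain
\begin{align}
r_n(x)\le|W|\le e^{o(n)}r_n(x)&\quad\text{if }x\in W\in\cW_n,\label{size}\\
\log r_n(y)=\log r_n(x)+o(n)&\quad\text{if }f^n([x,y])\ne X.\label{same}
\end{align}

For $W\in\cW_n$ and a Borel set $E$, the map $f^n$ sends $W\cap f^{-n}(E)$ onto $E$. So by (b),
\begin{equation}\label{push}
|W\cap f^{-n}(E)|\ge e^{-o(n)}|W|\,|E|.
\end{equation}
Given Borel sets $E_1,\dots,E_k$ and positive integers $m_1,\dots,m_k$, let $\widehat E_l$ be the union of the elements of $\cW_{m_l}$ that meet $E_l$. Iterating \eqref{push} gives
\begin{equation}\label{glue}
\Bigl|\bigcap_{l=1}^kf^{-(m_1+\dots+m_{l-1})}(\widehat E_l)\Bigr|\ge\prod_{l=1}^ke^{-o(m_l)}|E_l|.
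\end{equation}

\subsection{Empirical means}
For a bounded function $g\ge0$ put
\[
Z_n(g)=\sum_{W\in\cW_n}|W|\sup_Wg .
\]

\begin{prop}\label{level2}
The empirical means satisfy the LDP with rate function $I$, and $I$ is convex. For each continuous $\varphi$ the limit $P(\varphi)=\lim\frac1n\log Z_n(e^{S_n\varphi})$ exists, and
\begin{equation}\label{dual}
I(\nu)=\sup\Bigl\{\int\varphi\,d\nu\colon P(\varphi)=0\Bigr\}.
\end{equation}
\end{prop}

\begin{proof}
Put $Q_n(\nu,\rho)=|\{x\colon\|\delta_x^n-\nu\|<\rho\}|$. By \eqref{glue} and Lemma~\ref{short}(a), for large $m$ and for $n$ large with respect to $m$,
\begin{align*}
Q_n(\nu,3\rho)&\ge\bigl(e^{-o(m)}Q_m(\nu,\rho)\bigr)^{[n/m]},\\
Q_{2m}(\tfrac12(\nu+\nu'),2\rho)&\ge e^{-o(m)}Q_m(\nu,\rho)\,Q_m(\nu',\rho).
\end{align*}
The first inequality gives
\[
\liminf_n\tfrac1n\log Q_n(\nu,3\rho)\ge\limsup_m\tfrac1m\log Q_m(\nu,\rho).
\]
So the LDP holds with some rate function $I_0$, which is convex by the second inequality. Now $Z_n(e^{S_n\varphi})=e^{o(n)}\int e^{S_n\varphi}dx$. By Varadhan's lemma and convex duality \cite[Theorem~4.5.10]{DZ}, $P$ exists and is the Legendre transform of $I_0$, and \eqref{dual} holds for $I_0$.

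Since $\chi-h$ is affine, to prove $I_0=I$ it suffices to show that
\[
P(\varphi)=\sup_{\nu\in\cM(f)}\Bigl(h(\nu)-\chi(\nu)+\int\varphi\,d\nu\Bigr).
\]
Let $\psi\ge\log|Df|$ be continuous. Each $W\in\cW_n$ satisfies $|W|\sup_We^{S_n\psi}\ge1$. Choosing one point in each $W$ gives an $(n-N,2\theta_N)$-spanning set for every $N<n$. So $P(\varphi)$ is at least the topological pressure of $\varphi-\psi$. The variational principle, with $\psi$ decreasing to $\log|Df|$, gives the inequality $\ge$.

For the other inequality we use a horseshoe, as in \cite{CRT}. Taking every second element of $\cW_n$, we find disjoint intervals $W_i$ that contribute at least half of $Z_n(e^{S_n\varphi})$. The maximal invariant set of $f^n$ in $\bigcup_iW_i$ factors onto a full shift. Lift the Bernoulli measure with weights $w_i$ proportional to $|W_i|\sup_{W_i}e^{S_n\varphi}$, and average it along $f$ to get $\nu\in\cM(f)$. Then $nh(\nu)\ge-\sum w_i\log w_i$, and $n\chi(\nu)\le-\sum w_i\log|W_i|+o(n)$ by Lemma~\ref{short}(b). Hence
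\[
n\Bigl(h(\nu)-\chi(\nu)+\int\varphi\,d\nu\Bigr)\ge\log Z_n(e^{S_n\varphi})-o(n).\qedhere
\]
\end{proof}

Write $\bar\gamma_H$ for the mean of $\gamma$ over an interval $H$. Jensen's inequality gives $|H|\,I(\bar\gamma_H)\le\int_HI(\gamma_t)\,dt$. With Lebesgue's differentiation theorem and Fatou's lemma, this yields
\begin{equation}\label{riemann}
\cI(\gamma)=\sup_k\frac1k\sum_{l=1}^kI\bigl(\bar\gamma_{[(l-1)/k,\,l/k]}\bigr).
\end{equation}
So $\cI$ is lower semi-continuous. A limit $\gamma$ of empirical paths of lengths tending to infinity takes values in $\cM(f)$ almost everywhere, and so $\cI(\gamma)\le\log\Lambda$.

\subsection{Proof of Proposition~\ref{lower}}\label{ss:lower}
Fix $\rho>0$ and divide $F$ into intervals of length at most $\rho$. Together with the $J_i$, they form consecutive intervals $H_1,\dots,H_k$. If $H_l$ is one of the $J_i$, let $m_l$ be the length of the orbit segment in its tracing, let $y$ be its initial point, and put $E_l=B_{m_l}(y)$. Otherwise put $m_l=[n|H_l|]$ and $E_l=\{x\colon\|\delta_x^{m_l}-\bar\gamma_{H_l}\|<\rho\}$. In the second case Proposition~\ref{level2} gives
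\[
\liminf_n\tfrac1n\log|E_l|\ge-\int_{H_l}I(\gamma_t)\,dt .
\]
So the set in \eqref{glue} has measure at least $e^{-Rn-o(n)}$. Since $\sum m_l=n+o(n)$, Lemma~\ref{short}(a) shows that $\gamma_x^n$ is within $2\rho+o(1)$ of $\gamma$ for every $x$ in this set. For small $\rho$ these paths belong to $\cU$.\qed

\section{The Decoupling Lemma}\label{s:dec}
Put $u_0=0$, and for $n\ge1$ put
\[
u_n(x)=\max\Bigl\{0,\ \max_{0\le i<n}\bigl(i+p(x_i)-n\bigr)\Bigr\}.
\]
This is the time for which the binding periods begun before time $n$ continue after it. The function $p$ is lower semi-continuous, so $u_n$ is Borel. From the definition,
\begin{equation}\label{cocycle}
u_{s+j}(x)=\max\{u_s(x)-j,\ u_j(x_s)\}.
\end{equation}

\begin{DL}
For all integers $n\ge1$, $L\ge0$ and all bounded Borel functions $g,G\ge0$,
\[
\int_{\{u_n\le L\}}g\cdot G\circ f^n\,dx\le e^{o(n)}\Lambda^LZ_n(g)\int G\,dx,
\]
where $o(n)$ depends only on $f$.
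\end{DL}

\subsection{Recovery of the derivative}
\begin{lemma}\label{recover}
If $u_n(x)<\infty$, then
\[
e^{-o(n)}\Lambda^{-u_n(x)}\le|Df^n(x)|\,r_n(x)\le e^{o(n)} .
\]
\end{lemma}

\begin{proof}
The second inequality is Lemma~\ref{short}(b). For the first, take $\eps,\beta,\eta$ as in Sect.~\ref{ss:short}, and $N\ge1$ with $\theta_N<\eta$. Put $s_0=r_n(x)$, and
\[
\tilde s_i=\min\{s_i,d(x_i),\eta\},\qquad s_{i+1}=\tilde s_i\max_{B(x_i,\tilde s_i)}|Df| .
\]
Then $f(B(x_i,\tilde s_i))\subset B(x_{i+1},s_{i+1})$, and by \eqref{local},
\[
s_n\le e^{\eps n}A^{\eps n+\#\Crit(f)}\,|Df^n(x)|\,r_n(x).
\]
Since $\eps$ is arbitrary, it is enough to prove $2s_n\ge\Lambda^{-u_n(x)-N}$.

If $\tilde s_i=s_i$ for all $i<n$, then $X=f^n(B_n(x))\subset B(x_n,s_n)$ and we are done. Otherwise let $i<n$ be the last index with $\tilde s_i<s_i$, and put $V=B(x_i,\tilde s_i)$. Then $f^{n-i}(V)\subset B(x_n,s_n)$. If $\tilde s_i=\eta$, then $f^N(V)=X$. If $\tilde s_i=d(x_i)$, then $V$ contains $[x_i,c]$ for a critical point $c$, so $f^m(V)=X$ for every $m>p(x_i)$; and $p(x_i)\le n-i+u_n(x)$. In both cases $f^{u_n(x)+N}$ maps $B(x_n,s_n)$ onto $X$, which gives the required bound.
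\end{proof}

\begin{proof}[Proof of the Decoupling Lemma]
Let $W\in\cW_n$. By Lemma~\ref{recover} and \eqref{size}, on $W\cap\{u_n\le L\}$ we have $1\le e^{o(n)}\Lambda^L|W|\,|Df^n|$. By Lemma~\ref{short}(c) and a change of variables,
\[
\int_WG\circ f^n\,|Df^n|\,dx\le e^{o(n)}\int G\,dx .
\]
Combine these, multiply by $\sup_Wg$, and sum over $W$.
\end{proof}

\subsection{Bound orbit segments}
There are few orbit segments that admit no time at which the Decoupling Lemma is useful. Put
\[
Y_{m,L}=\{y\colon u_j(y)>L\text{ for }1\le j\le m\}.
\]

\begin{lemma}\label{count}
Fix $\delta>0$. For $m\le n$, the set $Y_{m,[\delta n]}$ meets at most $e^{o(n)}$ elements of $\cW_m$.
\end{lemma}

\begin{proof}
Assume $L=[\delta n]\ge1$, and let $y\in Y_{m,L}$. For $t=1,1+L,1+2L,\dots$ with $t\le m$, let $i(t)$ be the least $i<t$ such that $i+p(y_i)>t+L$. Then $i(1)=0$ and $i(t)$ is non-decreasing. Both $i(t+L)$ and, for the last $t$, the integer $m$ are smaller than $t+L$. So there are $0=i_0<\dots<i_k=m$, with $k\le m/L+1$, such that
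\begin{equation}\label{pattern}
p(y_{i_l})\ge i_{l+1}-i_l\quad\text{for }0\le l<k .
\end{equation}
Since $k$ is bounded, the number of possible sequences $(i_l)$ is polynomial in $n$.

The set $\{p\ge j\}$ is a union of $\#\Crit(f)$ intervals that are $j$-short. By Lemma~\ref{short}(c), applied $k$ times, the points satisfying \eqref{pattern} for a given sequence are covered by $e^{o(n)}$ intervals on which $f^m$ is injective. Such an interval cannot contain two elements of $\cW_m$, so it meets at most three.
\end{proof}

\section{The upper bound for paths}\label{s:upper}
For an infinite set $\cN$ put
\[
\cI_\cN(\gamma)=-\inf_{\cU\ni\gamma}\limsup_{n\in\cN}\tfrac1n\log|\{x\colon\gamma_x^n\in\cU\}| .
\]
By Proposition~\ref{lower} we have $\cI_\cN\le\cI$, and the LDP with rate function $\cI$ holds along $\cN$ if and only if $\cI_\cN=\cI$. We compute $\cI_\cN$ in Sect.~\ref{ss:exact} and relate it to the critical orbits in Sect.~\ref{ss:profiles}. The Main Theorem and Theorems~A and~B are then deduced in turn.

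\subsection{The exact rate}\label{ss:exact}
Call a tracing \emph{bound} if there is $\delta>0$ such that $y^{(n)}\in Y_{m_n,[\delta n]}$ for all $n$.

\begin{theorem}\label{exact}
The number $\cI_\cN(\gamma)$ is the infimum of the costs of the schemes for $\gamma$ along infinite subsets of $\cN$. The infimum does not change if all tracings are required to be bound.
\end{theorem}

\begin{proof}
By Proposition~\ref{lower}, no cost is smaller than $\cI_\cN(\gamma)$. Let $\cI_\cN(\gamma)<R<\infty$ and $\eps>0$. We construct a scheme of bound tracings with cost at most $R+2\eps$.

By a diagonal argument, along a subsequence of $\cN$ there are Borel sets $E_n$ with $|E_n|\ge e^{-Rn}$ such that $\gamma_x^n\to\gamma$ uniformly for $x\in E_n$. In particular $\cI(\gamma)<\infty$. By \eqref{dual} and \eqref{riemann} there are continuous functions $\varphi_1,\dots,\varphi_k$ with $P(\varphi_l)=0$ such that, putting $\Phi_t=\varphi_l$ for $t\in[\frac{l-1}k,\frac lk)$,
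\begin{equation}\label{approx}
\int_0^1\Bigl(I(\gamma_t)-\int\Phi_t\,d\gamma_t\Bigr)dt\le\eps .
\end{equation}
The integrand is non-negative by \eqref{dual}. Choose $\delta>0$ with $2k\delta\log\Lambda\le\eps$, and put $L=[\delta n]$.

\emph{Cutting the orbits.} A \emph{block} of $x$ is a maximal non-empty interval of integers $[s,t)\subset[0,n)$ such that $u_j(x)>L$ for $s<j\le t$. We have $u_s(x)\le L$. By \eqref{cocycle}, $x_s\in Y_{t-s,L}$, and $u_t(x)\le L+1$ if $t<n$.

Consider the times $\tau=\lceil ln/k\rceil$ with $0<l<k$. If $s<\tau<t$ for some block $[s,t)$, select this block and cut $[0,n)$ at $s$ and $t$. Otherwise cut at $\tau$. In the latter case one of $u_\tau(x)$, $u_{\tau+1}(x)$ is at most $L$, so $u_\tau(x)\le L+1$. We obtain at most $2k$ pieces, and $u_j(x)\le L+1$ at each interior cut $j$. Each piece is a selected block or is contained in one of the intervals $[\frac{(l-1)n}k,\frac{ln}k)$.

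Record the cuts, the selected blocks, and the integer part of $\log r_{t-s}(x_s)$ for each selected block. There are polynomially many possible records. Shrinking $E_n$, we may assume that the record is the same for all $x\in E_n$ and that $|E_n|\ge e^{-Rn-o(n)}$. Pass to a subsequence along which the number of selected blocks is constant, and $s/n$, $t/n$ and $-\frac1n\log r_{t-s}(x_s)$ converge for each of them. Blocks of length $o(n)$ have limiting cost $0$. The others give bound tracings of $\gamma$ on intervals $J_i$, with costs $\kappa_i$. Let $F$ be the complement of $\bigcup_iJ_i$.

\emph{The estimate.} We attach a function $g$ to each piece, whose length we denote by $m$. For a selected block, $g$ is the indicator function of the set of $y\in Y_{m,L}$ for which $\log r_m(y)$ has the recorded integer part. By Lemma~\ref{count} and \eqref{size}, $Z_m(g)\le e^{-\kappa n+o(n)}$, where $\kappa$ is the limiting cost. For any other piece, $g=e^{S_m\varphi_l}$ with the corresponding $l$, so $Z_m(g)\le e^{o(n)}$.

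For $x\in E_n$, the product of the numbers $g(x_s)$ over the pieces $[s,t)$ equals $\exp(n\int_F\int\Phi_t\,d\gamma_t\,dt+o(n))$. By \eqref{cocycle}, $u_{t-s}(x_s)\le L+1$ for every piece except possibly the last. Integrate the product over $E_n$, apply the Decoupling Lemma at each interior cut, and use $\int g\,dx\le Z_m(g)$ for the last piece. In the limit,
\[
-R+\int_F\int\Phi_t\,d\gamma_t\,dt\le2k\delta\log\Lambda-\sum_i\kappa_i .
\]
Together with \eqref{approx}, this gives $\int_FI(\gamma_t)\,dt+\sum_i\kappa_i\le R+2\eps$.
\end{proof}

\subsection{Scaling limits of the critical orbits}\label{ss:profiles}
Let $\Omega$ be the space of families $\xi=(\xi^c)_{c\in\Crit(f)}$ of measurable maps $[0,\infty)\to\cM$, up to null sets, with the topology of locally uniform convergence of the primitives. It is compact and metrizable. The formula $(\sigma_\lambda\xi)_t=\xi_{\lambda t}$ defines a continuous action of the multiplicative group $(0,\infty)$ on it. Define $\omega\in\Omega$ by $\omega^c_t=\delta_{f^{[t]}(c)}$. A \emph{profile along $\cN$} is an accumulation point of $\sigma_n\omega$ as $n\to\infty$ in $\cN$.

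Say that $\xi\in\Omega$ \emph{fits} a path $\gamma$ if there are $c$ and $[a,a+\tau]\subset[0,1]$ such that $\xi^c$ is not constant on $[0,\tau]$ and $\gamma_{a+t}=\xi^c_t$ for almost every $t\in[0,\tau]$.

\begin{lemma}\label{fit}
If $\cI_\cN(\gamma)<\cI(\gamma)$, then some profile along $\cN$ fits $\gamma$.
\end{lemma}

\begin{proof}
By Theorem~\ref{exact}, along a subsequence there is a bound tracing on some $J=[a,b]$ with cost $\kappa<\int_JI(\gamma_t)\,dt$. Let $\delta$ be its constant. If $\gamma$ were equal to a constant $\nu$ on $J$, the empirical means of length $m_n$ would converge to $\nu$ uniformly on $B_{m_n}(y^{(n)})$. Proposition~\ref{level2} would then give $\kappa\ge|J|I(\nu)$. So $\gamma$ is not constant on $J$. Hence it is not constant on some $[t',t'']\subset(a,b)$ with $t''-t'<\delta$.

Put $j=[n(t'-a)]$. Since $u_j(y^{(n)})>[\delta n]$, there are $i<j$ and a critical point $c$ such that $f^{j-i+[\delta n]}$ does not map $[f^i(y^{(n)}),c]$ onto $X$. Pass to a subsequence along which $c$ is fixed, $a+i/n\to a'\le t'$ and $\sigma_n\omega\to\xi$. By Lemma~\ref{short}(a), $\gamma_{a'+t}=\xi^c_t$ for almost every $t\in[0,t''-a']$. Thus $\xi$ fits $\gamma$.
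\end{proof}

\begin{lemma}\label{null}
Let $\cB\subset\Omega$ be a Borel set all of whose elements fit the same path $\gamma$. Then $\mathbb P(\cB)=0$ for every probability measure $\mathbb P$ invariant under all $\sigma_\lambda$.
\end{lemma}

\begin{proof}
Let $\tau_c(\xi)\in[0,\infty]$ be the supremum of the $\tau\ge0$ such that $\xi^c$ is constant on $[0,\tau]$. This function is upper semi-continuous, and $\tau_c\circ\sigma_\lambda=\tau_c/\lambda$. Its law is therefore invariant under dilations. So for $\mathbb P$-almost every $\xi$ we have $\tau_c(\xi)\in\{0,\infty\}$ for all $c$. We claim that for such $\xi$ there are only countably many $\lambda\in[1,2]$ for which $\sigma_\lambda\xi$ fits $\gamma$. By Fubini's theorem, the claim gives
\[
\mathbb P(\cB)=\int_1^2\mathbb P(\sigma_\lambda^{-1}\cB)\,d\lambda=0 .
\]

Suppose the claim is false. Then there are $c$ with $\tau_c(\xi)=0$, a number $\tau>0$, and convergent sequences $(a_i)$ and $(\lambda_i)$, with the $\lambda_i\in[1,2]$ distinct, such that $\gamma_{a_i+t}=\xi^c_{\lambda_it}$ for almost every $t\in[0,\tau]$. The affine maps
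\[
A_i(t)=\lambda_{i+1}(t/\lambda_i+a_i-a_{i+1})
\]
differ from the identity and converge to it. On each compact subset of $(0,\tau)$ we have $\xi^c\circ A_i=\xi^c$ almost everywhere, for large $i$. Along a subsequence there are $\eps_i\to0$ such that $(A_i-\mathrm{id})/\eps_i$ converges to a non-zero affine function $v$.

Let $\varphi$ be continuous and put $w(t)=\int\varphi\,d\xi^c_t$. For a smooth function $\zeta$ with compact support in $(0,\tau)$ and for large $i$, a change of variables gives
\[
\int w\cdot(\zeta\circ A_i)\,A_i'\,dt=\int w\,\zeta\,dt .
\]
Subtracting, dividing by $\eps_i$ and passing to the limit, we get $\int w\,(v\zeta)'\,dt=0$. So $w$ is constant on each subinterval of $(0,\tau)$ where $v$ does not vanish. The function $v$ has at most one zero and does not depend on $\varphi$. Hence $\tau_c(\xi)>0$, a contradiction.
\end{proof}

\subsection{End of the proof of the Main Theorem}
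The assertion on empirical means and part (a) were proved in Sect.~\ref{s:lower}.

\emph{Part} (b). In view of (a), only the upper estimate is needed. Let $\cU_k$ be the open ball of radius $1/k$ about $\gamma$, and put
\[
\cN_k=\bigl\{n\colon\tfrac1n\log|\{x\colon\gamma_x^n\in\cU_k\}|>-\cI(\gamma)+\eps\bigr\}.
\]
Suppose that every $\cN_k$ has upper logarithmic density greater than $\eps$. The sets $\cB_k$ of profiles along $\cN_k$ are compact and decreasing. If $\xi\in\bigcap_k\cB_k$, choose increasing $n_k\in\cN_k$ with $\sigma_{n_k}\omega\to\xi$. The set $\cN=\{n_k\}$ satisfies $\cI_\cN(\gamma)\le\cI(\gamma)-\eps$, so $\xi$ fits $\gamma$ by Lemma~\ref{fit}.

Let $\mathbb P_k$ be an accumulation point of the measures
\[
\frac1{\log N}\int_1^N\delta_{\sigma_\lambda\omega}\,\frac{d\lambda}\lambda
\]
along integers $N\to\infty$ that realize the upper logarithmic density of $\cN_k$. It is invariant. The distance from $\sigma_\lambda\omega$ to $\sigma_{[\lambda]}\omega$ tends to $0$, so $\mathbb P_k(\cB_k)\ge\eps$. An accumulation point $\mathbb P$ of $(\mathbb P_k)$ is invariant and satisfies $\mathbb P(\bigcap_k\cB_k)\ge\eps$. This contradicts Lemma~\ref{null}. So some $\cN_k$ has upper logarithmic density at most $\eps$, and (b) holds for $\cU\subset\cU_k$.

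\emph{Part} (c). By (a) and (b),
\[
\inf_{\cU\ni\gamma}\liminf_n\tfrac1n\log|\{x\colon\gamma_x^n\in\cU\}|=-\cI(\gamma).
\]
This also holds if $\cI(\gamma)=\infty$, since $\gamma$ is then not a limit of empirical paths. So (i) and (ii) are equivalent.

Assume (iii), and consider a tracing of $\gamma$ on $J$ with cost $\kappa$. The interval $B_{m_n}(y^{(n)})$ is mapped onto $X$ by $f^{m_n}$, so it contains a fixed point $z$ of this map. By Lemma~\ref{short}, $\gamma_z^{m_n}\to\gamma^J$ and $|Df^{m_n}(z)|\le e^{o(n)}/r_{m_n}(y^{(n)})$. Thus $\kappa\ge|J|\,\cI(\gamma^J)=\int_JI(\gamma_t)\,dt$. Theorem~\ref{exact} now gives (ii).

Assume (ii), let $z_i,n_i,\gamma$ be as in (iii), and write $z=z_i$ and $n=n_i$. Since $|Df^n(z)|\ge1$, we have $|Df|\ge\Lambda^{-n}$ on the orbit of $z$. By non-flatness $d\ge e^{-Cn}$ there, with $C$ depending only on $f$. Fix an integer $M\ge1$, put $U=B_{Mn}(z)$, and let $j\le Mn$ be the first time with $|f^j(U)|\ge d(f^j(z))$. Lemma~\ref{short}(d) gives
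\[
e^{-Cn}\le e^{o(n)}|Df^j(z)|\,|U|\le e^{o(n)}\Lambda^n|Df^n(z)|^M|U| .
\]
Uniformly on $U$, the paths $\gamma_x^{Mn}$ converge to $\gamma$ repeated $M$ times. The value of $\cI$ at this path is $\cI(\gamma)$. So (ii) gives
\[
\cI(\gamma)\le\liminf_i\frac1{n_i}\log|Df^{n_i}(z_i)|+\frac{C+\log\Lambda}M .
\]
Letting $M\to\infty$ proves (iii).

\emph{Part} (d). Under \eqref{slow}, for every profile $\xi$ the mean of $\xi^c$ over $[0,\lambda]$ is independent of $\lambda$. So each $\xi^c$ is constant, and $\xi$ fits no path. Lemma~\ref{fit} gives (ii).\qed

\subsection{Slowly recurrent maps}
We first justify the examples given before Theorem~A. The function $p$ is bounded away from the critical set, because $\theta_m\to0$. If $f^{m+1}([x,c])\neq X$, then Lemma~\ref{short}(b) applied to $f([x,c])$ gives $|Df^m(f(c))|\,|x-c|^{\ell_c}\le e^{o(m)}$. So under the Collet--Eckmann condition, $p(x)=O(1+|\log d(x)|)$.

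\begin{proof}[Proof of Theorem A]
Let $c$ be critical and $v=f(c)$. The interval $U=f(B_{m+1}(c))$ contains $v$, is mapped onto $X$ by $f^m$, and has length comparable to $r_{m+1}(c)^{\ell_c}$. Since $U\cup B_m(v)$ is $m$-short, $|U|=e^{o(m)}r_m(v)$ as in \eqref{size}. Slow recurrence gives $u_m(v)=o(m)$. Hence, by Lemma~\ref{recover},
\begin{equation}\label{crit}
-\log r_{m+1}(c)=\frac1{\ell_c}\log|Df^m(f(c))|+o(m).
\end{equation}
Lemma~\ref{short}(b) also gives $r_m(c)\ge r_{m+k}(c)\ge e^{-o(m)}\Lambda^{-k}r_m(c)$. So the functions $t\mapsto-\frac1n\log r_{[nt]}(c)$ are Lipschitz with constant $\log\Lambda$, up to an error $o(1)$. This proves the existence of $\cN$. It also shows that along $\cN$ they converge uniformly to $K^c$.

Each family in the statement is therefore a scheme along all of $\cN$, whose tracings start at the critical points $c_i$. So Proposition~\ref{lower} gives the lower bound of the LDP. By Theorem~\ref{exact}, the upper bound follows if in every bound tracing the point $y=y^{(n)}$ can be replaced by a critical point. By Lemma~\ref{short}(a) and \eqref{same}, it suffices to prove $p(y)\ge m_n$ for large $n$.

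Suppose $p(y)<m_n$. Since $u_{m_n}(y)>0$, there is a least $i\in[1,m_n)$ with $i+p(y_i)>p(y)$. Put $k=p(y)-i$. By minimality, $k=u_i(y)>[\delta n]$. There are critical points $c,c'$ such that $f^k$ maps neither $f^i([y,c])$ nor $[y_i,c']$ onto $X$. The union of these intervals contains $[f^i(c),c']$. Fix $N_0$ with $2\theta_{N_0}<1$. The image of the union by $f^{k-N_0}$ has length less than $1$, so $p(f^i(c))\ge[\delta n]-N_0$. For large $n$ this contradicts slow recurrence.

Finally, by \eqref{crit} the condition in the last assertion says that every tracing starting at a critical point has cost at least $\int_JI(\gamma_t)\,dt$. It is necessary by Proposition~\ref{lower}. It is sufficient by Theorem~\ref{exact} and the previous paragraph.
\end{proof}

\subsection{The stationary process}
\begin{prop}\label{acip}
Let $\mu$ be an acip with an exponential tower. There is $c_0>0$ such that $\mu(E)\ge c_0|E|$ for all Borel sets $E$. If $\cI_{M\cN}=\cI$ for every integer $M\ge1$, then along $\cN$ the empirical paths satisfy the LDP with respect to $\mu$, with rate function $\cI$.
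\end{prop}

Theorem~B follows. The second assertion gives sufficiency, and the first transfers the upper bound from $\mu$ to the Lebesgue measure.

\begin{proof}
Let $\Delta$ be the interval carrying $\mu_0$, and choose $N$ with $f^N(\Delta)=X$. Then $\mu(E)\ge\mu_0(f^{-N}(E))$ by invariance, and $|\Delta\cap f^{-N}(E)|\ge\Lambda^{-N}|E|$. This proves the first assertion, and hence the lower bound of the LDP.

Summing \eqref{push} over $W$ shows that $|f^{-j}(E)|\le e^{o(k)}|f^{-k}(E)|$ for $j\le k$. So there are $C,\alpha>0$ such that
\[
\mu(E)\le C\sum_{j\le k}|f^{-j}(E)|+Ce^{-\alpha k}\le e^{o(k)}|f^{-k}(E)|+Ce^{-\alpha k}.
\]
Take $k=Mn$ and $E=\{x\colon\gamma_x^n\in\mathcal K\}$, with $\mathcal K$ closed. Then $f^{-k}(E)=\{x\colon\gamma_x^{(M+1)n}\in\mathcal K'\}$, where $\mathcal K'$ is the closed set of paths $\gamma$ with $\gamma^{[M/(M+1),1]}\in\mathcal K$. Since $I\ge0$, we have $(M+1)\inf_{\mathcal K'}\cI\ge\inf_{\mathcal K}\cI$. Hence
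\[
\limsup_{n\in\cN}\tfrac1n\log\mu(E)\le-\min\{\inf_{\mathcal K}\cI,\ \alpha M\}.
\]
Let $M\to\infty$.
\end{proof}

\appendix
\section{Quadratic maps with an oscillating critical orbit}
We prove Theorem~C. For the facts on kneading sequences and quadratic maps used here, see \cite[Chapters~II and~III]{dMvS}.

Let $f_a(x)=ax(1-x)$, and code the left and right sides of its critical point $c$ by $0$ and $1$. Let $T_i=8^{i^2}$ for the first map of the theorem, and $T_i=8^i$ for the second. Fix a large even integer $N$. Put $e_1=1$ and $e_2=\dots=e_N=0$. For $j>N$, put $e_j=0$ if $j$ is even and not in $\bigcup_i[T_i,4T_i)$, and $e_j=1$ otherwise.

The word $100$ occurs only at the beginning of $(e_j)$, so every shift of this sequence is smaller in the kneading order. Since the quadratic family is full, $(e_j)$ is the itinerary of the critical value of some $f=f_a$. The same property of the word $100$ shows that $c$ is non-recurrent. Moreover $a\to4$ as $N\to\infty$.

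The sequence is not eventually periodic, so all cycles are repelling. A renormalization of period $k\ge2$ would force $e_{j+k}=e_j$ for $1\le j<k$. This fails for $k=2,3$ because $e_3=e_4=0$, and for $k\ge4$ because $100$ does not reappear. So $f$ is topologically exact on its core (see \cite[Sect.~1.1]{CRT}), which we rescale to $X$.

Let $q$ be the fixed point with itinerary $111\cdots$, and let $\pi$ be the invariant measure on the cycle of period two. Put $\chi_q=\log|Df(q)|=\log(a-2)$, and take $N$ so large that $\chi_q>\frac9{10}\log2$. Two points whose itineraries share the first $m+1$ symbols are within $\theta_m$ of each other. So the critical orbit shadows $q$ during each $[T_i,4T_i)$, and shadows the cycle of period two between these intervals. In particular $f$ satisfies the Collet--Eckmann condition.

\begin{lemma}\label{Iq}
$I(\delta_q)=\chi_q$.
\end{lemma}

\begin{proof}
The entropy is upper semi-continuous \cite{MS}. So it suffices to show that $\chi(\nu)\to\chi_q$ as $\nu\to\delta_q$ in $\cM(f)$. Let $V$ be a closed neighborhood of the cycle of period two that does not contain $q$. The set $\bigcup_i[T_i,4T_i)$ occupies at most $6/7$ of any interval $[0,m]$.

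The point $x_j$ is within $\theta_{p(x)-j}$ of $f^j(c)$ for $j\le p(x)$, and $c$ is non-recurrent. Hence there are constants $N_1$ and $L$ with the following property. If $L<p(x)<\infty$, then the points $x_j$ with $1\le j\le p(x)-N_1$ lie outside $\{p>L\}$, and at least $p(x)/10$ of them lie in $V$. Since $\nu(\{c\})=0$, Kac's formula for the first return to $\{p>L\}$ gives
\[
\int_{\{p>L\}}p\,d\nu\le10\,\nu(V)\to0 .
\]
Let $\psi$ be a continuous function that equals $\log|Df|$ at $q$ and outside the neighborhood $\{p>L\}$ of $c$. Since $|x-c|\ge\Lambda^{-p(x)-1}$, on this neighborhood $\bigl|\psi-\log|Df|\bigr|$ is at most a constant times $p$. Thus $\chi(\nu)-\int\psi\,d\nu\to0$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem C]
Write $T=T_i$. The derivative along the first $4T$ iterates of the critical value is at most $4^Te^{3T\chi_q+o(T)}$. Since $\frac32\chi_q-\log2>\frac15$, formula \eqref{crit} gives, for large $i$,
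\begin{equation}\label{cheap}
r_{4T}(c)\ge e^{-3T\chi_q+T/5}.
\end{equation}

(1) Let $T_i=8^{i^2}$. Then $\gamma_c^{4T}$ converges to the path $\gamma$ equal to $\pi$ on $[0,\frac14]$ and to $\delta_q$ on $(\frac14,1]$. The set $\cN=\bigcup_i[4T_i,8T_i]$ has upper natural density at least $\frac12$. Every sequence tending to infinity in $\cN$ has a subsequence along which $T/n\to\tau\in[\frac18,\frac14]$ and $\frac1n\log r_{4T}(c)$ converges. The critical orbit then traces $\gamma$ on $J=[\frac14-\tau,\frac14+3\tau]$. By \eqref{cheap} and Lemma~\ref{Iq}, the cost is at most $\int_JI(\gamma_t)\,dt-\frac1{40}$. Proposition~\ref{lower} gives (1).

(2) Keep the same map, and let $\mu$ be its acip. Along $n_i=[\sqrt{T_iT_{i+1}}]$, and along each multiple of this sequence, the only profile is the constant $\pi$. By Lemma~\ref{fit} and Proposition~\ref{acip}, the empirical paths satisfy the LDP with respect to $\mu$ along $(n_i)$, with rate function $\cI$. By the contraction principle and Jensen's inequality, so do the empirical means, with rate function $I$. Thus $I$ is the only possible rate function for the full sequence.

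On the other hand, let $\mathcal G$ be any neighborhood of $\delta_q$. For large $i$, Lemma~\ref{short}(a) gives $\delta^{3T}_{f^T(x)}\in\mathcal G$ for all $x\in B_{4T}(c)$. By the invariance of $\mu$ and \eqref{cheap},
\[
\mu\{x\colon\delta_x^{3T}\in\mathcal G\}\ge\mu(B_{4T}(c))\ge c_0\,e^{-3T(I(\delta_q)-1/15)} .
\]
So the LDP with rate function $I$ fails.

(3) Let $T_i=8^i$, and let $\cN$ be infinite. For large $n\in\cN$ choose $T=T_i$ with $4T\le n<32T$. Pass to a subsequence along which $T/n\to\tau>0$, $\gamma_c^n\to\gamma$, and $\frac1n\log r_{4T}(c)$ converges. Then $\cI(\gamma)<\infty$ and $\gamma=\delta_q$ on $[\tau,4\tau]$. The critical orbit traces $\gamma$ on $[0,4\tau]$ with cost less than $3\tau\chi_q\le\int_0^{4\tau}I(\gamma_t)\,dt$. Hence $\cI_\cN(\gamma)<\cI(\gamma)$.
\end{proof}

\begin{remark}\label{conflict}
In the normalization $g(x)=1-bx^2$, the hypotheses (A1)--(A4) of \cite{CT12} are that $b$ is close to $2$, that $|Dg^n(g(0))|\ge2^{9n/10}$ and $|g^n(0)|\ge e^{-\sqrt n/100}$ for all $n\ge1$, and that $g$ is topologically mixing on its core. Our maps satisfy them for large $N$. Indeed, the itinerary shows that there is $k$, independent of $N$, such that $|g^n(0)|\ge e^{-1/100}$ for $1\le n\le N-k$. At these points $|Dg|>3$. All later iterates lie in a compact subset of $(-1,1)\setminus\{0\}$ independent of $N$. On this set, the derivative of $g$ in the metric $dx/\sqrt{1-x^2}$ tends uniformly to $2$ as $b\to2$. Both inequalities follow.
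\end{remark}

\end{document}
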